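# On the gravitational dressing of four-point functions in chiral gauge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the chiral gauge Ward identity of 2D gravity for the four-point function of arbitrary primary matter fields, for all cross-ratios and to all orders in the gravitational coupling. Single-valuedness and logarithmic short-distance bounds select one solution, which we construct explicitly. Gravity replaces each Virasoro block of the matter by one affine $sl(2)$ block, and multiplies each operator product coefficient by a universal factor given in closed form. For $c\le1$ we resum the blocks into exact solutions of the full Ward identity. In the fermion four-point function they have the logarithmic singularity that Bilal and Kogan found from a truncated equation. Its exact coefficient is a Virasoro block of central charge $26-c$. To all orders in the coupling, the dressed operator product expansion nevertheless contains no logarithmic operators.

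## 1. Introduction

Can one compute the correlators of a conformal field theory coupled to gravity from those in flat space? In chiral gauge [1] the dressed correlators obey a Knizhnik–Zamolodchikov (KZ) equation, which for four points is a partial differential equation with infinitely many solutions.

Klebanov, Kogan and Polyakov [2] found the exact two- and three-point functions of currents, and their four-point function to first order. They suggested that only one solution is physical. Bilal and Kogan [3] treated the fermion four-point function near the light-cone, where they truncated the equation. They resummed the most singular term of each order, found a logarithm, and took it as a sign of logarithmic operators. Andreev [4] obtained three-point functions of degenerate fields from an $SL(2)/SL(2)$ model, and noted that no principle was known for combining blocks into four-point functions.

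Much has been learned since about the equation itself, including special logarithmic solutions [5] and the expansion and monodromy of its blocks [6]. In conformal gauge, a KPZ relation between Virasoro blocks of central charges $c$ and $26-c$ was recently applied to integrated disk correlators [7]. To our knowledge, the chiral gauge four-point function has remained unknown beyond the approximations of [2,3].

Here we determine it to all orders. Section 2 reviews the Ward identity and the two results on current algebra that we need. In section 3 we formulate the boundary conditions and prove that they have exactly one solution, eq. (3.1). We then derive the dressing rule (3.7), (3.8) for blocks and operator product coefficients. In section 4 we apply this to the fermions, resum the blocks at finite coupling, and obtain the exact logarithmic term, eqs. (4.8), (4.10). Section 5 discusses logarithmic operators and what remains open.

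## 2. A review of the gravitational Ward identity

### 2.1 The equation

The coupling $\hbar=1/\gamma$ is related to the matter central charge $c$, and the dressed weight $\Delta$ of a primary field to its flat weight $h$, by [1]

$$c=13+6\gamma+\frac6\gamma,\qquad h=\Delta-\hbar\,C(\Delta),\qquad C(\Delta)=\Delta(\Delta-1). \tag{2.1}$$

We take the branches $\gamma\approx c/6$ and $\Delta\approx h$. Unless stated otherwise, series in $\hbar$ are taken at fixed dressed weights.

Write $x_i=x_i^-$, $z_i=x_i^+$ and $\partial_i=\partial/\partial x_i$. At separated points the dressed correlator of left-moving fields satisfies [2,3]

$$\Big[\gamma\frac{\partial}{\partial z_i}+\sum_{j\ne i}\frac{x_{ij}^2\partial_i\partial_j+2x_{ij}(\Delta_i\partial_j-\Delta_j\partial_i)-2\Delta_i\Delta_j}{z_{ij}}\Big]G=0. \tag{2.2}$$

Right-moving matter is unaffected by gravity. Use projective invariance to place the points at $x_i=(0,x,1,\infty)$ and $z_i=(0,z,1,\infty)$. With $\theta=x\partial_x$, eq. (2.2) becomes

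$$\partial_zG=\hbar\Big(\frac Az+\frac B{z-1}\Big)G,\qquad A=a(\theta)-x\,e(\theta),\qquad A+B=x^{-1}\theta(\theta+\epsilon)+q(\theta). \tag{2.3}$$

Here $\sigma=\Delta_1+\Delta_2+\Delta_3-\Delta_4$, $\epsilon=\sigma-2\Delta_3$, and

$$\begin{aligned}a(\theta)&=C(\theta+\Delta_1+\Delta_2)-C(\Delta_1)-C(\Delta_2),\\ e(\theta)&=(\theta+\sigma)(\theta+2\Delta_2),\\ q(\theta)&=a(\theta)-2(\theta+\Delta_2)(\theta+\sigma-\Delta_3).\end{aligned}$$

The substitution $x\to1-x$, $\Delta_1\leftrightarrow\Delta_3$ exchanges $A$ and $B$.

The equation has the same form at its three singular points $s=0,1,\infty$. The local coordinates there are $(\xi,\zeta)=(x,z)$, $(1-x,1-z)$ and $(1/x,1/z)$. The pair $(A,B)$ is replaced by $(A_s,B_s)=(A,B)$, $(B,A)$ and $(-A-B,B)$ respectively. In each case $A_s$ and $\xi B_s$ are polynomials in $\xi$ and $\vartheta=\xi\partial_\xi$, and the $\xi^0$ term of $A_s$ is a monic quadratic $a_s(\vartheta)$.

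### 2.2 Fundamental solutions and blocks

Iterating the equation gives the usual series

$$Z_s(\zeta;\hbar)=\sum_w\hbar^{|w|}L_w(\zeta)\,w(A_s,B_s)=\big(1+O(\zeta)\big)\,\zeta^{\hbar A_s}. \tag{2.4}$$

The sum runs over words in two letters, and the polylogarithms $L_w$ are the iterated integrals of $d\zeta/\zeta$ and $d\zeta/(\zeta-1)$. Each order in $\hbar$ is a differential operator in $x$. We write $Z=Z_0$. Induction on the length of the word gives the following property.

**(P)** If $w$ contains $r$ letters $B_s$, then $w(A_s,B_s)$ is $\xi^{-r}$ times a polynomial in $\xi$ and $\vartheta$. Its coefficient $L_w$ is $\zeta^r$ times a polynomial in $\log\zeta$ with coefficients holomorphic at $\zeta=0$.

For an intermediate weight $\Delta_p$ put $\nu=\Delta_p-\Delta_1-\Delta_2$. The global block and the affine block are

$$g_p=x^\nu\,{}_2F_1(\Delta_p-\Delta_1+\Delta_2,\ \Delta_p+\Delta_3-\Delta_4;\ 2\Delta_p;\ x),\qquad \mathcal F_p=Z(z;\hbar)\,g_p, \tag{2.5}$$

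and $Ag_p=a(\nu)g_p$. We denote by $\mathcal V_p=x^{h_p-h_1-h_2}(1+\dots)$ the Virasoro block of the matter, with $c$ and all weights related to $\gamma$ and the $\Delta$'s by (2.1).

### 2.3 Two results on finite-dimensional representations

Suppose $\Delta_i=-j_i$, where the $j_i$ are $SU(2)$ spins with integer sum. Then $A$ and $B$ preserve the space $V$ of $SU(2)$ invariants, spanned by the $x^m$ with

$$\max(0,\,j_1+j_2-j_3-j_4)\le m\le\min(2j_2,\,j_1+j_2+j_3-j_4).$$

The polynomials $g_p$, with $\Delta_p=-j$ and $j$ an allowed intermediate spin, form a basis of $V$. On $V$, eq. (2.3) is the $SU(2)$ KZ equation at level $k=\gamma-2$, and (2.4) converges for small $\hbar$. We quote two facts about this case.

**(I)** (Zamolodchikov and Fateev [8].) For every large integer $k$, the sum

$$\sum_j\eta_j\,K(j_1,j_2,j)\,K(j_3,j_4,j)\ \mathcal F_p(x,\bar z)\,\mathcal F_p(x',z)$$

is single-valued in $z$. The $\eta_j>0$ are the $k\to\infty$ limits of the products of structure constants. With $J=j_1+j_2+j_3$,

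$$K(j_1,j_2,j_3)^2=P(1)\,P(J+1)^2\prod_{i=1}^3\frac{P(J-2j_i)^2}{P(2j_i)P(2j_i+1)},\qquad P(m)=\prod_{n=1}^m\frac{\Gamma(1+n\hbar)}{\Gamma(1-n\hbar)}. \tag{2.6}$$

**(II)** (Proposed by Furlan, Ganchev, Paunov and Petkova, and proved by Petersen, Rasmussen and Yu [9].) Let $k+2$ be a positive rational number, large compared with the spins. At $x=z$ the affine block is a constant multiple of the Virasoro block with central charge $13-6(k+2)-6/(k+2)$ and weights $j(j+1)/(k+2)-j$.

We shall need $K$ for arbitrary arguments. Up to a term linear in $\hbar$, which cancels in $K$,

$$\log P(m)=-2\sum_{r=3,5,\dots}\frac{\zeta(r)}r\,\hbar^r\sum_{n=1}^mn^r, \tag{2.7}$$

where $\zeta(r)$ is the Riemann zeta function. The inner sum is a polynomial in $m$. Hence (2.7) defines $K=1+O(\hbar^3)$ for complex $j_i$, as a series with polynomial coefficients.

For odd $r$ the inner sum is invariant under $m\to-1-m$. Therefore $K$ is invariant under $j_3\to-1-j_3$, and each of its coefficients is a polynomial in $j_3(j_3+1)$.

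## 3. Selection and construction of the physical solution

### 3.1 Boundary conditions and uniqueness

We continue to Euclidean signature, $z=\bar x$. The metric couples to matter through $\int h_{++}T_{--}$, and insertions of $T_{--}$ act on a flat chiral correlator $G_0(x)$ as differential operators. In perturbation theory the dressed correlator should therefore have the form

$$G=\mathcal D\,G_0,\qquad \mathcal D=1+\hbar\mathcal D_1+\hbar^2\mathcal D_2+\dots,$$

where the $\mathcal D_n$ are differential operators in $x$ that do not depend on $G_0$. Their coefficients should be single-valued, as the graviton propagator is. Since $\hbar$ is dimensionless, each order should change short-distance behaviour only by logarithms.

Accordingly, call a function on $\mathbb C\setminus\{0,1\}$ *tame* if it is smooth, single-valued, and bounded by a power of $|\log|\xi||$ near $0$, $1$ and $\infty$. Call a differential operator tame if its coefficients are smooth and single-valued, and obey the same bounds when the operator is written as a polynomial in $\vartheta$. We *define* the perturbative dressing by two requirements: $\mathcal DG_0$ solves (2.3) for every locally holomorphic $G_0$, and every $\mathcal D_n$ is tame. We compare this definition with the diagram computations of [2,3] below.

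Suppose that two such series first differ at order $\hbar^n$, by $\sum_kE_k\partial_x^k$. By (2.3), each $E_k$ is holomorphic. By tameness it vanishes to order $k$ at both $0$ and $1$, and is a polynomial of degree at most $k$. Hence $E_k=0$ for $k\ge1$. The constant $E_0$ is removed by rescaling one of the series by $1+E_0\hbar^n$. By induction, **the dressing operator is unique up to a constant factor**.

### 3.2 The dressing operator

Define two operators. The first, $T$, is obtained from $K(-\Delta_1,-\Delta_2,-\Delta_p)\,K(-\Delta_3,-\Delta_4,-\Delta_p)$ by replacing $C(\Delta_p)$ with $A+C(\Delta_1)+C(\Delta_2)$. At each order it is a polynomial in $A$. The second is

$$(Rg)(x)=\big[Z(z;-\hbar)\,g(x)\big]_{z=x}.$$

Note the reversed sign of $\hbar$. Since $R=1+O(\hbar)$, it has a formal inverse. We now show that the dressing operator is

$$\boxed{\ \mathcal D=n_0\,Z(\bar x;\hbar)\,T\,R^{-1}\ } \tag{3.1}$$

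with $n_0$ a constant. The Ward identity holds because $\bar x$ appears only in the first factor. It remains to prove tameness. The argument is modelled on Drinfeld's use of the KZ connection and on Brown's single-valued polylogarithms [10]. It has three steps.

*Step 1.* We show that $W=Z(\bar z;\hbar)\,T\,Z(z;-\hbar)^{-1}$ is single-valued in the parameter $z$.

Take first $\Delta_i=-j_i$, and let $\eta=\sum_j\eta_j\,g_p\otimes g_p$, a non-degenerate element of $V\otimes V$. By (I), the tensor $\big(Z(\bar z;\hbar)T\otimes Z(z;\hbar)\big)\eta$ is single-valued for a sequence $\hbar\to0$. By analyticity it is so at each order in $\hbar$.

At first order this says that $(A\otimes1)\eta=(1\otimes A)\eta$, and likewise for $B$. A word can therefore be moved from the second factor to the first by reversing it. Reversing all words in $Z(z;\hbar)$ gives $Z(z;-\hbar)^{-1}$, since both series solve $\partial_zY=\hbar Y\big(A/z+B/(z-1)\big)$ with $Y\sim z^{\hbar A}$. The tensor thus equals $(W\otimes1)\eta$, so $W$ is single-valued on $V$.

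For general weights, consider the change of $W$ around a loop at a fixed order in $\hbar$. It is a differential operator of some order $r$, with coefficients polynomial in the $\Delta_i$. If all $j_i$ are integers in $[L,3L/2]$, then $\dim V>L/2$. For $L>2r$ the operator annihilates more than $r$ independent functions, and so vanishes. A polynomial that vanishes on arbitrarily large boxes of integers is zero. This proves the claim for all weights.

*Step 2.* We bring (3.1) to the same form at each singular point. Continue along a path from $0$ to a neighbourhood of $s$. There

$$Z(\bar z;\hbar)=Z_s(\bar\zeta;\hbar)\,\Phi',\qquad Z(z;-\hbar)=Z_s(\zeta;-\hbar)\,\Phi'',$$

where $\Phi'$ and $\Phi''$ are series in $\hbar A$ and $\hbar B$ with numerical coefficients. Put $T_s=\Phi'T\Phi''^{-1}$ and $R_s=Z_s(\zeta;-\hbar)|_{\zeta=\xi}$. Then $R=R_s\Phi''$, and

$$W=Z_s(\bar\zeta;\hbar)\,T_s\,Z_s(\zeta;-\hbar)^{-1},\qquad \mathcal D=n_0\,Z_s(\bar\xi;\hbar)\,T_s\,R_s^{-1}. \tag{3.2}$$

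In both expressions a turn around $s$ replaces $T_s$ by $e^{-2\pi i\hbar A_s}T_s\,e^{2\pi i\hbar A_s}$. By step 1 this leaves $T_s$ unchanged. Hence $\mathcal D$ is single-valued. Expanding in $\hbar$ also gives $[A_s,T_s]=0$.

*Step 3.* We prove the bounds. Each order of $T_s$ is a Laurent polynomial in $\xi$ with coefficients polynomial in $\vartheta$. Suppose its lowest term were $\xi^{-d}\pi(\vartheta)$ with $d>0$. Its commutator with $A_s$ would then contain

$$\xi^{-d}\,\pi(\vartheta)\,[a_s(\vartheta-d)-a_s(\vartheta)]\ne0,$$

contradicting step 2. So $T_s$ contains no negative powers of $\xi$.

By (P), the poles in $R_s$ cancel against the factors $\zeta^r=\xi^r$. At each order $T_sR_s^{-1}$ is therefore a polynomial in $\vartheta$ and $\log\xi$ with holomorphic coefficients. Again by (P), the poles in $Z_s(\bar\xi;\hbar)$ occur only in the bounded combination $(\bar\xi/\xi)^r$. Thus (3.2) is tame, and (3.1) is established.

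To first order, (3.1) reads

$$\mathcal D=n_0\big[1+\hbar\,(\log|x|^2\,A+\log|1-x|^2\,B)+\dots\big]. \tag{3.3}$$

As a check, take four currents, $\Delta_i=1$, with $t=1-x$ and $x^2G_0=(t-1)/t$. The correction to $x^2G/n_0$ is $-\hbar\,[\log|t|^2+(t-1)^2t^{-2}\log|1-t|^2]$. This is the logarithmic term found in [2] for the single-trace structure.

### 3.3 Dressed blocks and operator product coefficients

By (P) the affine block has the form

$$\mathcal F_p=x^\nu z^{\hbar a(\nu)}\sum_{l,m\ge0}F_{lm}\,x^l\,(z/x)^m,\qquad F_{00}=1. \tag{3.4}$$

With $d=l-m$, eq. (2.3) is equivalent to

$$\begin{aligned}\big[\gamma m-d(d+2\Delta_p-1)\big]F_{lm}={}&-e(\nu+d-1)F_{l-1,m}-(\nu+d+1)(\nu+d+1+\epsilon)F_{l,m-1}\\&+\big[a(\nu)+\gamma(m-1)-q(\nu+d)\big]F_{l-1,m-1}.\end{aligned} \tag{3.5}$$

The terms with $l=0$ sum to a function familiar from [6]:

$$\sum_mF_{0m}(z/x)^m={}_2F_1(\Delta_1+\Delta_2-\Delta_p,\ \Delta_3+\Delta_4-\Delta_p;\ 2-2\Delta_p-\gamma;\ z/x). \tag{3.6}$$

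To compute $Rg_p$, replace $\gamma$ by $-\gamma$ and set $z=x$. The leading power of $x$ is $\nu-\hbar a(\nu)=h_p-h_1-h_2$. By Gauss's formula its coefficient is

$$\rho_p=\frac{\Gamma(\gamma+2-2\Delta_p)\,\Gamma(\gamma+2-\sum_{i=1}^4\Delta_i)}{\Gamma(\gamma+2-\Delta_1-\Delta_2-\Delta_p)\,\Gamma(\gamma+2-\Delta_3-\Delta_4-\Delta_p)}.$$

In this section, ratios of Gamma functions stand for their Stirling series in $\hbar$.

We claim that $Rg_p=\rho_p\mathcal V_p$. Remove the leading power and fix a power of $x$ and an order in $\hbar$. The coefficients on both sides are rational functions of the five weights. By (II) with $k+2=-\gamma$, they agree when the weights are minus large allowed spins. These points contain arbitrarily large boxes of integers, so the rational functions coincide.

The identity thus holds whenever $2\Delta_p\notin\{0,-1,-2,\dots\}$. If $\Delta_1=\Delta_2$ and $\Delta_3=\Delta_4$, it extends by continuity to the vacuum block $\Delta_p=0$.

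Now $T$ acts on $g_p$ as the product of the two factors $K$. Choose

$$n_0=\Gamma(\gamma+2)\,\Gamma\Big(\gamma+2-\sum_{i=1}^4\Delta_i\Big)\prod_{i=1}^4\Gamma(\gamma+2-2\Delta_i)^{-1/2}.$$

Then (3.1) gives

$$\boxed{\ \mathcal D\,\mathcal V_p=N(\Delta_1,\Delta_2,\Delta_p)\,N(\Delta_3,\Delta_4,\Delta_p)\ \mathcal F_p\ } \tag{3.7}$$

with

$$N(\Delta_1,\Delta_2,\Delta_3)=K(-\Delta_1,-\Delta_2,-\Delta_3)\ \frac{\Gamma(\gamma+2-\Delta_1-\Delta_2-\Delta_3)\,\Gamma(\gamma+2)^{1/2}}{\prod_{i=1}^3\Gamma(\gamma+2-2\Delta_i)^{1/2}}. \tag{3.8}$$

Since $N(\Delta,\Delta,0)=1$, this choice of $n_0$ corresponds to unit-normalized dressed fields. **To all orders in $\hbar$, gravity replaces each Virasoro block by the affine block with the dressed weights, and multiplies each operator product coefficient by $N$.** This is a rule for combining blocks of the kind asked for in [4], where $SL(2)$ structure constants already enter the three-point functions of degenerate fields.

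There is an all-orders test. For three currents, $P(-2)=P(1)$ and $P(-1)=1$ give $K=1$, so that

$$N(1,1,1)^2=\frac{\gamma(\gamma+1)}{(\gamma-1)^2}.$$

In [2] the two- and three-point functions of currents were fixed by contact terms, which we have not used. They are multiplied by $\gamma/(\gamma+1)$ and $\gamma^2/(\gamma^2-1)$ respectively. The square of the second factor divided by the cube of the first is exactly the expression above.

## 4. The fermion four-point function

### 4.1 The perturbation series

For $\langle\psi^i\psi^i\psi^j\psi^j\rangle$ with $i\ne j$, all $\Delta_i$ equal $\Delta$, and $G_0=x^{-2h}$ with $h=\frac12$. The variables of [3] are $t=1-x$ and $\bar t=1-z$, and the function studied there is $f=x^{2\Delta}z^{2\hbar C(\Delta)}G$. It obeys (2.3) with $A$ and $B$ replaced by

$$\tilde A=\theta(\theta-1)-x\theta^2,\qquad \tilde B=x^{-1}(\theta-2\Delta)^2-2(\theta-\Delta)^2+x\theta^2.$$

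This is the untruncated equation (4.4) of [3]. Our solution is

$$f=|x|^{4\hbar C(\Delta)}\,x^{2h}\,\mathcal D\,x^{-2h}. \tag{4.1}$$

Each order of (4.1) is tame. A tame holomorphic function is constant, so the argument of section 3.1 shows that (4.1) is the only tame solution, up to normalization.

Let $S=(1+t)/(1-t)$, $\ell=\log t\bar t$ and $\mathcal L=\mathrm{Li}_2(x)-\mathrm{Li}_2(z)+\log(xz)\log(1-x)$. Through second order,

$$\begin{aligned}f&=n_0\big[1+2\Delta^2\hbar\,S\ell+2\Delta^2\hbar^2f_2+O(\hbar^3)\big],\\ f_2&=2S\mathcal L+4\log xz+\big[(1+4\Delta)S-2\big]\ell+\tfrac14\big[(S-1)^2+4\Delta(S^2-1)+4\Delta^2S^2\big]\ell^2.\end{aligned} \tag{4.2}$$

The first-order term is the Feynman diagram result of [3]. To verify the second, use $\partial_z\mathcal L=\ell/z$, $\tilde A(S\ell)=2S\ell+4$ and

$$\tilde B(S\ell)=\tfrac12\big[(S-1)^2+4\Delta(S^2-1)+4\Delta^2S^2\big]\ell+(1+4\Delta)S-2.$$

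It is single-valued because $\mathcal L-\frac12\ell\log|x|^2$ is $2i$ times the Bloch–Wigner dilogarithm. The constant is fixed by $f\to1$ as $z\to0$ and then $x\to0$.

For the operator content, expand $x^{-2h}$ in Virasoro blocks of integer weight $n$, with coefficients $\mu_n$. This triangular system gives $\mu_0=1$, $\mu_1=0$, $\mu_2=-2h^2/c$, and $\mu_n=O(\hbar)$ for $n>0$. Let $\Delta^{(n)}$ be the dressed weight belonging to $n$. Eq. (3.7) yields, as an expansion about $x=z=0$ at each order in $\hbar$,

$$f=\varphi_0+\sum_{n\ge2}\mu_n\,N(\Delta,\Delta,\Delta^{(n)})^2\,\varphi_n,\qquad \varphi_n=x^{\Delta^{(n)}}z^{\Delta^{(n)}-n}\sum_{l,m}F_{lm}\,x^l(z/x)^m. \tag{4.3}$$

As a check, (4.2) and (4.3) give the same coefficient of $x^2z^0$, namely

$$-\tfrac13\Delta^2\hbar\,\big[1+\hbar\,(6\Delta-\tfrac{25}6+2\log xz)\big].$$

This tests $N$, the weight $\Delta^{(2)}$, and the constant 13 in (2.1).

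The series of [3] is the leading part of (4.1) for $x\to0$ at fixed $z$. Indeed, $TR^{-1}$ never lowers the power of $x$, and in $Z$ only $B$ does. The most singular term at order $\hbar^k$ therefore comes from the word $B^k$, and equals

$$\frac{[(2\Delta)_k]^2}{k!}\Big(\frac{\hbar\log\bar t}{1-t}\Big)^k .$$

By the same counting, the blocks with $n\ge2$ contribute at most $\hbar^kx^{3-k}$, up to logarithms. The three most singular powers of every order thus lie in the vacuum block $\varphi_0$.

### 4.2 Resummation

From now on $\gamma$ is a negative number, as it is for $c\le1$, and $x$ and $z$ are independent complex variables. We assume that the bracket on the left of (3.5) does not vanish for $(l,m)\ne(0,0)$. For $\Delta_p>0$ this holds as soon as $|\gamma|>(\Delta_p-\frac12)^2$. For the vacuum it holds for every $\gamma<0$, except at $(l,m)=(1,0)$. That case is harmless, because $F_{10}=\Delta_p/2\to0$.

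The bracket equals $-[\,|\gamma|m+d^2+(2\Delta_p-1)d\,]$. Its modulus is therefore bounded below by a constant times $1+|\gamma|m+d^2$. The three coefficients on the right of (3.5) are bounded above by a constant times the same quantity. By induction,

$$|F_{lm}|\le M^{l+m}, \tag{4.4}$$

with $M$ uniform as $\gamma\to-\infty$. So (3.4) converges for $|x|,\,|z/x|<1/M$, and there it is an exact solution of (2.3).

This solution has the perturbative block as its asymptotic series. To see this, note that the same induction shows $F_{lm}$ to be holomorphic in $\hbar$, and bounded as in (4.4), in a disc of radius $\mathrm{const}/(1+l+m)^2$. Use Cauchy's estimate inside half this radius, and (4.4) on the negative axis outside it. The Taylor remainder after $k$ terms is then at most $\mathrm{const}\cdot|\hbar|^k(1+l+m)^{2k}M^{l+m}$, which can be summed in (3.4).

### 4.3 Continuation to all cross-ratios

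For equal weights, (2.3) reads

$$\gamma z(z-1)\partial_zG=x(x-1)(x-z)\Big[\partial_x^2+\Big(\frac1x+\frac1{x-1}+\frac{4\Delta-1}{x-z}\Big)\partial_x\Big]G+2\Delta^2(2x-1)G. \tag{4.5}$$

*Continuation in $x$.* Away from $x=0,1,z$ the equation has the form $G''=(\omega_1\partial_x+\omega_2+\omega_3\partial_z)G$ with holomorphic $\omega_i$. Prescribe $G$ and $G'$ at some $x_0$, holomorphic for $z$ in a disc, and let $I=\int_{x_0}^x$. Then $G''$ solves a Volterra equation with operator $\omega_1I+\omega_2I^2+\omega_3\partial_zI^2$.

A term of the $n$-th iterate with $j$ factors $\partial_z$ contains at least $n+j$ integrations. By Cauchy's estimate it is bounded on compact sets by $M^nj^j/(n+j)!\le(eM)^n/n!$, for some constant $M$. There are $3^n$ such terms, so the iteration converges. The solution therefore continues along any path in $x$ on which the $\omega_i$ stay holomorphic, and the disc in $z$ does not shrink.

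*Continuation in $z$.* We use the elliptic coordinates known from the BPZ equation [11]. Let $z$ be the parameter of the Jacobi functions, $\tau=i\mathbf K'/\mathbf K$, and $x=z\,\mathrm{sn}^2(2\mathbf Ku)$. Then

$$(\partial_ux)^2=16\mathbf K^2\,x(x-1)(x-z),\qquad z(z-1)\frac{d\tau}{dz}=\frac{i\pi}{4\mathbf K^2}.$$

The line $u=\tau/4+y$, with $y$ real, avoids the points $x=0,z,1,\infty$ for every $\tau$ in the upper half-plane. For large $\mathrm{Im}\,\tau$ one has $|x|\approx|z|^{1/2}$ on this line, so (3.4) converges there. The function $H=e^{2\pi i\nu y}\mathcal F_p$ has period 1 in $y$, and satisfies

$$4\pi i\gamma\,\partial_\tau H=\partial_y^2H+\omega_4\,\partial_yH+\omega_5H. \tag{4.6}$$

The coefficients $\omega_4,\omega_5$ are smooth and periodic in $y$, and holomorphic in $\tau$.

Because $\gamma<0$, eq. (4.6) is a forward heat equation in the direction of decreasing $\mathrm{Im}\,\tau$. For $\mathrm{Im}\,\tau<\mathrm{Im}\,\tau'$ the operator $\exp[(\tau-\tau')\partial_y^2/4\pi i\gamma]$ is holomorphic in $\tau$. It maps the periodic Sobolev space $H^1$ to $H^2$ with norm $O(1+|\mathrm{Im}(\tau-\tau')|^{-1/2})$.

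Fix $\tau_0$ with large imaginary part, and iterate Duhamel's formula along the segment from $\tau_0$ to $\tau$. The $n$-th iterate is holomorphic in the strip $0<\mathrm{Im}\,\tau<\mathrm{Im}\,\tau_0$, and is locally bounded in $H^2$ by $M^n/\Gamma(1+n/2)$. The sum is therefore holomorphic in the strip. By uniqueness it agrees with the block where $\mathrm{Im}\,\tau$ is large. Its value and derivative at $y=0$ supply the data for the continuation in $x$.

Thus **each block is an exact holomorphic solution of the full Ward identity on the universal cover of $\{x,z\ne0,1;\ x\ne z\}$**. For Virasoro blocks, analyticity results of this kind have been obtained by probabilistic methods [12].

### 4.4 The logarithmic singularity

Put $v=x/z$ and $\hat G=z^{-\nu-\hbar a(\nu)}\mathcal F_p$. In the variables $(v,z)$, with $\theta=v\partial_v$, eq. (4.5) takes the form

$$\theta^2\hat G=v\,(\omega_6\theta+\omega_7+\omega_8\partial_z)\,\hat G. \tag{4.7}$$

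The coefficients are holomorphic for $v\ne1$ and $vz\ne1$, including at $z=0$. By (3.4), $\hat G$ is holomorphic at $z=0$ for large $v$. The Volterra argument carries this property to small $v$. We continue along the negative $v$ axis.

By (4.7), the pair $U=(\hat G-\log v\;\theta\hat G,\ \theta\hat G)$ obeys $\partial_vU=\mathcal MU$, where $\mathcal M$ is of first order in $\partial_z$ with coefficients $O(\log^2v)$. Iterate from $v_0$ towards $0$. On a fixed smaller disc in $z$, the $n$-th term is bounded by a constant times

$$\frac{n^n}{n!}\Big(M\int_0^{v_0}|\log v|^2\,|dv|\Big)^n,$$

which is summable for small $v_0$. So $U$ has a limit at $v=0$ that is holomorphic in $z$, and it approaches this limit at the rate $v\log^2v$. Hence $\hat G$ is linear in $\log v$, up to terms that vanish as $v\to0$.

At $z=0$ the two coefficients follow from (3.6) and the logarithmic case of the hypergeometric connection formula. Write $\alpha=2\Delta-\Delta_p$, $\kappa=2-2\Delta_p-\gamma$, and $\varphi_p=x^{2\Delta}z^{2\hbar C(\Delta)}\mathcal F_p$ as in (4.3). For $x\to0$ at fixed $z$,

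$$\varphi_p=\frac{\Gamma(\kappa)}{\Gamma(\alpha)\Gamma(\kappa-\alpha)}\ x^{\Delta_p}z^{\hbar C(\Delta_p)}\Big(-\frac xz\Big)^{\alpha}\Big[b_p(z)\log\Big(-\frac zx\Big)+\tilde b_p(z)+o(1)\Big]. \tag{4.8}$$

Here $b_p(0)=1$ and $\tilde b_p(0)=2\psi(1)-\psi(\alpha)-\psi(\kappa-\alpha)$, with $\psi=\Gamma'/\Gamma$. If $\alpha$ or $\kappa-\alpha$ is a non-positive integer, (4.8) is understood as a limit. The total power of $x$ is $2\Delta$ for every $\Delta_p$. In each block it cancels the power singularity $x^{-2\Delta}$ of the correlator and leaves a logarithm.

To find $b_p$ we use the correspondence between KZ and BPZ equations [8]. Define

$$\delta(\Delta)=\Delta+\hbar C(\Delta),\qquad \delta_*=\frac{25-c}{24},\qquad \delta_z=\delta(2\Delta-\tfrac12),\qquad \lambda=2\Delta-\tfrac12+\tfrac\hbar2(2\Delta-1)^2.$$

Substitution in (4.5) shows that $\Psi=[x(x-1)]^{(1-\gamma)/2}(x-z)^{2\Delta-1/2}[z(z-1)]^{-\lambda}\,\mathcal F_p$ satisfies

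$$\Big[-\hbar\partial_x^2-\frac{2x-1}{x(x-1)}\partial_x+\frac{z(z-1)\,\partial_z}{x(x-1)(x-z)}+\frac{\delta_*}{x^2}+\frac{\delta_*}{(x-1)^2}+\frac{\delta_z}{(x-z)^2}-\frac{\delta_*+\delta_z+\delta(\gamma/2)}{x(x-1)}\Big]\Psi=0. \tag{4.9}$$

This is the null-vector equation [13] at central charge $26-c$. The degenerate field, of weight $\delta(\gamma/2)$, sits at $x$. The fields at $0,1,\infty$ have weight $\delta_*$, and the field at $z$ has weight $\delta_z$.

For generic $\Delta_p$, consider the five-point block in which the module of weight $\delta(\Delta_p)$ separates the points $0,x,z$ from $1,\infty$. By the Virasoro Ward identities it is a power of $z$ times $\sum_lz^l\,\mathcal P_l\chi(v)$. Here the $\mathcal P_l$ are differential operators with rational coefficients, and $\chi$ solves the hypergeometric equation of the three inner fields and the intermediate primary.

Take for $\chi$ the solution corresponding to (3.6), which has a definite exponent at $v=\infty$. The five-point block is then a double series in $x$ and $z/x$ with the same leading term as $\Psi$. It equals $\Psi$, because (3.5) has a unique solution.

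The discontinuity of $\Psi$ around $v=0$ is the same series built on the discontinuity of $\chi$, that is, on the solution without a logarithm at $v=0$. This solution describes the fusion of the degenerate field with the field at $0$ into the weight $\delta_*+\delta(\gamma/2)+\frac{1-\gamma}2=\delta(\frac12)$. The leading coefficient of the series as $x\to0$ is therefore a four-point block. Restoring the prefactor gives

$$\boxed{\ b_p(z)=(1-z)^\lambda\ \hat{\mathcal V}^{\,26-c}_{\delta(\Delta_p)}\big(\delta(\tfrac12),\,\delta_z,\,\delta_*,\,\delta_*;\ z\big)\ } \tag{4.10}$$

Here $\hat{\mathcal V}=1+O(z)$ is the Virasoro block with its leading power removed, and the external weights are listed at $0,z,1,\infty$. For the vacuum one takes the limit $\Delta_p\to0$, in which all the estimates above are uniform.

We can now compare with [3]. The standard coefficients of the Virasoro block at levels one and two give, with $\delta_\pm=\delta_z\pm\delta(\frac12)$,

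$$b_0=\Big(\frac{1-\bar t}{-\log\bar t}\Big)^{2\Delta}\big[1+\beta z^2+O(z^3)\big],\qquad \beta=\frac1{24}\Big[\delta_+-2\Delta-\frac{\delta_+-3\delta_-^2}{26-c}\Big]. \tag{4.11}$$

For the fermion, $\beta=-\hbar/72+O(\hbar^2)$. Replacing the bracket by 1, and $\Gamma(2-\gamma)/\Gamma(2-\gamma-2\Delta)$ by $(-\gamma)^{2\Delta}$, turns the logarithmic term of $\varphi_0$ into that of [3]. The logarithm thus survives in the full equation, while both its normalization and its dependence on $\bar t$ are corrected at finite $\gamma$.

## 5. Conclusions and Outlook

Does the logarithm signal logarithmic operators? Such operators belong to Jordan cells of $L_0$, and they produce logarithms when the separation of two fields is scaled to zero [14]. In our variables this is the limit $x,z\to0$ at fixed $z/x$. By (4.3) only pure powers occur in that limit. Every logarithm of the scale in the perturbation series comes from expanding an exponent $\Delta^{(n)}$. To all orders in $\hbar$, no logarithmic operator is exchanged. This agrees with what Kogan and Lewis expected for minimal models coupled to gravity [15].

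The logarithm (4.8) belongs to a different limit, the light-cone limit $z/x\to\infty$. It arises inside a single block, from the infinite sum over current algebra descendants. If the two pairs of fields have weights $\Delta$ and $\Delta'$ with $2\Delta-2\Delta'\notin\mathbb Z$, then (3.6) gives the two powers $x^{2\Delta}$ and $x^{2\Delta'}$ instead. The degeneracy responsible for the logarithm is that of the external weights.

Two limitations should be stated. First, tameness is our definition of the perturbative correlator. It reproduces the results of [2,3], but we have not derived it from a regularized functional integral. Second, the individual blocks are exact at finite $\gamma$, but their sum (4.3) is established only order by order in $\hbar$. We do not claim that it converges at finite coupling, and terms invisible in perturbation theory are not excluded.

Finally, each of the three factors in (3.1) has an evident analogue for more than four points. We expect the same formula to dress all correlators on the sphere, with one factor $N$ for each vertex of a block.
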